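\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{algorithm}{Algorithm}
\newcommand{\bs}{\operatorname{bs}}
\newcommand{\fbs}{\operatorname{fbs}}
\newcommand{\ndeg}{\operatorname{ndeg}}
\newcommand{\rdeg}{\operatorname{rdeg}}
\newcommand{\Cmin}{C_{\min}}

\begin{document}
\title{Randomized Query Algorithms That Beat\\ Every Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct total Boolean functions that have bounded-error randomized query complexity $R$, but on which every input needs a certificate of size $\Omega(R^{1.014})$. Moreover, over any field, every nonzero multilinear polynomial that vanishes on all the $0$-inputs or on all the $1$-inputs has degree $\Omega(R^{1.014})$. A quantum algorithm that never errs therefore needs that many queries to answer on even one input. These bounds rule out proving $D(f)=O(R(f)^{2})$ by the method behind the known relations between deterministic and randomized complexity. Variants of the construction give minimum certificate complexity $\Omega(R^{1.057})$ and rational degree $\Omega(R^{1.114})$. With block sensitivity in place of $R$, we obtain the optimal exponent $2$.
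\end{abstract}

\section{Introduction}

Aaronson \cite{aaronson} designed truth-table algorithms for query measures so that the relationships among those measures could be explored. The two relationships that he singled out are now much better understood. Sensitivity and block sensitivity are polynomially related \cite{huang}, though not quadratically \cite{oai1}, and the largest gap between randomized and quantum query complexity has exponent $4$ \cite{abkrt,oai2}. An older question is still open: how much can randomness help in computing a total function? The largest gap between deterministic complexity $D(f)$ and bounded-error complexity $R(f)$ has exponent at least $2$ \cite{abblss} and at most $2.943$ \cite{kothari}.

For zero-error algorithms the exponent is $2$, because every run of such an algorithm exhibits a certificate. The upper bounds that we know for bounded error also go through an exact witness, either a certificate or a top-degree monomial. The deterministic algorithm queries the variables of the witness and repeats, and it needs $O(R(f))$ rounds. Only one small witness is needed per round, and it may be a witness for either value of $f$. So we ask whether a fast bounded-error algorithm for a total function implies \emph{some} exact witness of size $O(R(f))$. If it did, $D(f)=O(R(f)^{2})$ would follow.

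We show that it does not. We work with the \emph{forcing number} $\kappa(f)$, the size of the smallest set of variables that can bring about a fixed value of $f$ however the other variables are set. This is the only property of a witness that the deterministic algorithm uses. The following table compares our separations with the known ones. Each entry of the third column is attained by an infinite family of total functions.

\bigskip
\noindent\begin{tabular}{l @{\hspace{0.35cm}} l @{\hspace{0.35cm}} l @{\hspace{0.35cm}} l}
\textbf{Measure} & \textbf{Upper Bound} & \textbf{Separation} & \textbf{Source} \\
Certificate complexity $C$ & $O(R^{2})$ & $\Omega(R^{2})$ & \cite{aik,bk} \\
Degree $\deg$ & $O(R^{1.943})$ & $\Omega(R^{1.326})$ & \cite{sw} \\
Forcing number $\kappa$ & $O(R^{1.943})$ & $\Omega(R^{1.014})$ & Theorem \ref{forcingthm} \\
Minimum certificate $\Cmin$ & $O(R^{2})$ & $\Omega(R^{1.057})$ & Theorem \ref{cminthm} \\
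Rational degree $\rdeg$ & $O(R^{1.943})$ & $\Omega(R^{1.114})$ & Theorem \ref{rdegthm} \\
Each of $\kappa$, $\Cmin$, $\rdeg$ & $O(\bs^{2})$ & $\Omega(\bs^{2})$ & Theorem \ref{bsthm}
\end{tabular}
\bigskip

Theorem \ref{forcingthm} is the main result. For its functions, a classical algorithm that may err is polynomially faster on its worst input than any errorless algorithm is on its best input. This holds even if the errorless algorithm is quantum, or queries parities, and is required to answer only with some positive probability.

We do not determine the exponent relating $D$ to $R$, and we do not move either end of its known range. What we prove about that problem is that bounding the number of rounds and the size of the witness separately cannot reach the exponent $2$. We have not tried to optimize the three exponents above $1$.

\section{Preliminaries}

All Boolean functions $f:\{0,1\}^{n}\rightarrow\{0,1\}$ are total, and $X$ denotes an input. We write $R(f)$ for the worst-case number of queries of the best randomized algorithm with error at most $1/3$. A set $B$ of variables is a \emph{sensitive block} at $X$ if flipping $B$ changes $f(X)$, and $\bs(f)$ is the largest number of disjoint sensitive blocks at one input. The \emph{fractional block sensitivity} $\fbs(f)$ is the least $w$ such that, at each input, there are nonnegative weights on the variables, of total at most $w$, that give every sensitive block weight at least $1$. Clearly $\bs(f)\leq\fbs(f)$.

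A \emph{certificate} is a partial assignment that makes $f$ constant, and $\Cmin(f)$ is the least size of a certificate. By contrast, $C(f)$ is the least $c$ such that every input is consistent with a certificate of size at most $c$. Polynomials are multilinear. The \emph{nondeterministic degree} $\ndeg(f)$ is the least degree of a real polynomial that is nonzero exactly on $f^{-1}(1)$. The \emph{rational degree} $\rdeg(f)$ is the least $d$ such that $f=P/Q$ on the cube, where $P$ and $Q$ have degree at most $d$ and $Q$ has no zero on the cube. The polynomials $P$ and $Q-P$ show that $\rdeg(f)\geq\max\{\ndeg(f),\ndeg(1-f)\}$.

\begin{definition}
A set $M$ of variables {\normalfont forces} the value $b$ if every assignment to the variables outside $M$ extends to an input $X$ with $f(X)=b$. The {\normalfont forcing number} $\kappa(f)$ is the least size of a set that forces $0$ or forces $1$.
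\end{definition}

To prove $\kappa(f)>K$, we must show that for every $M$ with $|M|\leq K$, the variables outside $M$ can fix $f$ to $0$ and can also fix $f$ to $1$. The next two lemmas restate the arguments of \cite{bbcmw,midrijanis} in these terms.

\begin{lemma}
\label{polylemma}If a nonzero polynomial $P$, over any field, vanishes on $f^{-1}(0)$ or on $f^{-1}(1)$, then $\kappa(f)\leq\deg P$.
\end{lemma}
\begin{proof}
Say that $P$ vanishes on $f^{-1}(1-b)$, and let $M$ be the set of variables in a monomial of top degree. Fixing the other variables does not change the coefficient of this monomial. So the restricted polynomial is nonzero at some Boolean point, and there $f=b$. Thus $M$ forces $b$.\qed
\end{proof}

For nonconstant $f$, it follows that $\kappa(f)$ is a lower bound on each of the following.
\begin{itemize}
\item The measures $\ndeg(f)$, $\ndeg(1-f)$, $\rdeg(f)$ and $\deg(f)$.
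\item The measure $\Cmin(f)$, and more generally the codimension of any affine subspace of $\mathbb{F}_{2}^{n}$ on which $f$ is constant. The indicator of such a subspace has degree at most its codimension over $\mathbb{F}_{2}$.
\item The number of queries of any quantum algorithm that may decline to answer, never answers wrongly, and answers with positive probability on at least one input. After $t$ queries the amplitudes are complex polynomials of degree at most $t$ \cite{bbcmw}, and the amplitude of a basis state that outputs $b$ vanishes on $f^{-1}(1-b)$.
\end{itemize}

\begin{lemma}
\label{roundlemma}If every restriction $g$ of $f$, including $f$ itself, has $\kappa(g)\leq K$, then $D(f)\leq2K\bs(f)$.
\end{lemma}
\begin{proof}
While the current restriction is nonconstant, query a smallest forcing set for it. Suppose that a run queries the disjoint sets $M_{1},\ldots,M_{r}$, where $M_{j}$ forces $b_{j}$. There are inputs $X_{0}$ and $X_{1}$ with $f(X_{b})=b$ that are consistent with the first $r-1$ rounds. Each $M_{j}$ contains a sensitive block at $X_{1-b_{j}}$, so $r\leq2\bs(f)$.\qed
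\end{proof}

Restrictions do not increase $R$, and $\bs(f)=O(R(f))$ \cite{nisan}. So a general bound $\kappa=O(R^{c})$ would imply $D=O(R^{c+1})$.

\section{Previous Work}

Nisan \cite{nisan} proved $C(f)\leq\bs(f)^{2}$ and $D(f)=O(R(f)^{3})$. Huang's theorem \cite{huang} implies $\deg(f)\leq\bs(f)^{2}$. Kothari \cite{kothari} recently proved $\deg(f)=O(R(f)^{1.943})$ and deduced $D(f)=O(R(f)^{2.943})$. These results give the upper bounds in our table.

The closest separations are those of Ambainis, Iraids and Kokainis \cite{aik} and of Ben-David and Kothari \cite{bk}. They show that $C(f)$ can be quadratic in $R(f)$, in the second case up to logarithmic factors. These results concern the input whose certificate is largest. The algorithm of \cite{aik} has one-sided error, so its function also has certificates of size $O(R(f))$. The balanced NAND tree on $n$ variables has degree $n$ and $R=O(n^{0.7538})$ \cite{sw}, but its certificates have size $O(\sqrt{n})$. We know of no earlier total function for which $\Cmin$ or $\rdeg$ is superlinear in $R$.

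Minimum certificate complexity was studied by Tal \cite{tal}, and nondeterministic degree by de Wolf \cite{dewolf}. Rational degree characterizes exact quantum algorithms with postselection \cite{mw}, and it is polynomially related to degree \cite{kkwy}. Over $\mathbb{F}_{2}$, the least degree in Lemma \ref{polylemma} is known as algebraic immunity \cite{mpc}. Forcing sets are the worst-case version of the coalitions of Ben-Or and Linial \cite{bl}.

We borrow several ideas. Evaluating the inputs of a gate in random order is due to Snir \cite{snir} and Saks and Wigderson \cite{sw}. Keeping the terms of a formula far apart is standard in sensitivity separations \cite{rubinstein,as}, and we understand that \cite{oai1} carries this through a recursion by using nested predicates, as we do. In Section \ref{bssec}, the use of random patterns to make certificates large while keeping $\fbs$ small follows Gilmer, Saks and Srinivasan \cite{gss}.

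\section{\label{levelsec}Level Formulas}

\subsection{Overview}

Take a Boolean formula and replace each variable by a long block of bits. Read the block as $0$ if at most a third of its bits are ones, and as $1$ if at least two thirds are. Sampling such a block is cheap, but certifying it is expensive. The resulting function is partial. If we make it total by taking majorities, then every block can lie at its threshold at once, and sampling no longer helps.

We make it total in a different way. Each block has many thresholds, and the threshold used by an occurrence of the block depends on the signs of the literals above that occurrence. Sampling leaves at most one threshold per block undecided. We will see that it then leaves at most one term alive at each gate. What remains is a read-once formula of conjunctions, which can be evaluated in random order without reading most of its leaves.

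\subsection{The Construction}

A \emph{term} is a nonempty conjunction of literals on distinct variables. A DNF is \emph{unambiguous} if, for any two of its terms, some variable is positive in one and negative in the other.

\begin{definition}
A {\normalfont level formula} is a rooted tree in which every non-leaf vertex is labeled with an unambiguous DNF whose variables are its children. Each vertex $v$ has a {\normalfont range} $L_{v}$. The root has range $1$. A child $c$ of $v$ has range $2L_{v}$ if it occurs with both signs in the DNF of $v$, and range $L_{v}$ otherwise.

Given a {\normalfont level} $\varphi_{v}\in\{0,\ldots,L_{v}\}$ for each leaf $v$, the levels of the other vertices are defined from the bottom up. In the DNF of $v$, the literal $c$ has value $\varphi_{c}-L_{c}+L_{v}$ and the literal $\neg c$ has value $L_{v}-\varphi_{c}$. The value of a term is the minimum of the values of its literals. Then $\varphi_{v}$ is the maximum of $0$ and the values of the terms.
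\end{definition}

Every literal at $v$ has value at most $L_{v}$, so $0\leq\varphi_{v}\leq L_{v}$. Call $v$ \emph{low} if $\varphi_{v}=0$ and \emph{high} if $\varphi_{v}=L_{v}$, and think of these as false and true. On a low or high child, a true literal has value $L_{v}$ and a false literal has value at most $0$. So, whatever the levels of the other children are,
\begin{itemize}
\item $v$ is high if all the literals of some term are true, and
\item $v$ is low if every term has a false literal.
\end{itemize}
In particular, when all leaves are low or high, the tree computes the underlying Boolean formula.

Given a level formula $F$ and a positive integer $T$, we define a total Boolean function $F[T]$. Each leaf $v$ has its own block of $T$ variables. If the block has Hamming weight $w$, then $\varphi_{v}$ is the number of the thresholds
\[
\frac{T}{3}\left(1+\frac{j}{L_{v}}\right),\qquad j=1,\ldots,L_{v},
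\]
that are at most $w$. The value of $F[T]$ is the level of the root. A leaf is low when $w\leq T/3$ and high when $w\geq2T/3$. So any $2T/3$ or more of its variables can make it low, or make it high, regardless of the rest.

\subsection{The Algorithm}

The following lemma describes what is left to compute once the level of every leaf is known to within one.

\begin{lemma}
\label{residual}Let an integer $a_{v}$ be given for each leaf of a level formula. From these one can determine an integer $a_{v}$ and a gate for each non-leaf vertex, with the following properties.
\begin{enumerate}
\item[(i)] The gate at $v$ is either the constant $0$, or the conjunction of some of the literals of one term of the DNF of $v$.
\item[(ii)] Suppose that $\varphi_{v}=a_{v}+y_{v}$ with $y_{v}\in\{0,1\}$ at every leaf, and compute bits $y_{v}$ at the other vertices by applying the gates. Then $\varphi_{v}=a_{v}+y_{v}$ at every vertex.
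\end{enumerate}
\end{lemma}
\begin{proof}
Assume that the children of $v$ have been handled. A literal $\ell$ at $v$ has value $e_{\ell}+y_{\ell}$, where
\[
e_{c}=a_{c}-L_{c}+L_{v},\qquad e_{\neg c}=L_{v}-a_{c}-1,\qquad y_{\neg c}=1-y_{c}.
\]
For a term $\tau$, let $e_{\tau}=\min_{\ell\in\tau}e_{\ell}$, and let $g_{\tau}$ be the conjunction of the bits $y_{\ell}$ over those $\ell\in\tau$ with $e_{\ell}=e_{\tau}$. The other literals of $\tau$ have value at least $e_{\tau}+1$, so $\tau$ has value $e_{\tau}+g_{\tau}$.

If a child $c$ occurs with both signs, then $L_{c}=2L_{v}$, and hence $e_{c}+e_{\neg c}=-1$. Since the DNF is unambiguous, at most one term has $e_{\tau}\geq0$. Every other term has value at most $0$. If there is a term with $e_{\tau}\geq0$, we take $a_{v}=e_{\tau}$ and the gate $g_{\tau}$. Otherwise we take $a_{v}=0$ and the gate $0$.\qed
\end{proof}

We call the read-once formula made of these gates a \emph{residual} of $F$. Say that $F$ has \emph{residual cost} at most $E$ if every residual can be evaluated by a zero-error algorithm that reads, on each input, at most $E$ leaves in expectation.

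\begin{algorithm}
\textbf{(computes $F[T]$)}
\label{alg}Let $F$ have $m$ leaves and residual cost at most $E$.
\begin{enumerate}
\item For each leaf $v$, query $\lceil18L_{v}^{2}\ln(12m)\rceil$ independent random positions of its block. Let $\widehat{w}_{v}$ be $T$ times the fraction of ones seen. Let $a_{v}$ be the number of thresholds of $v$ that are at most $\widehat{w}_{v}-T/(6L_{v})$.
\item Form the residual given by Lemma \ref{residual}.
\item Evaluate the residual. When the bit of a leaf $v$ is needed, query its whole block, and take $y_{v}=1$ if $\varphi_{v}>a_{v}$ and $y_{v}=0$ otherwise. Give up if more than $6E$ leaves are needed.
\item Output $1$ if $a_{v}+y_{v}\geq1$ at the root, and $0$ otherwise.
\end{enumerate}
\end{algorithm}

\begin{lemma}
\label{upper}If $F$ has $m$ leaves and residual cost at most $E$, then
\[
R(F[T])=O\Big(TE+\log(2m)\sum_{\text{leaves }v}L_{v}^{2}\Big).
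\]
\end{lemma}
\begin{proof}
Algorithm \ref{alg} makes this many queries. Let $w_{v}$ be the weight of the block of $v$. By Hoeffding's inequality, $|\widehat{w}_{v}-w_{v}|\geq T/(6L_{v})$ has probability at most $1/(6m)$. So with probability at least $5/6$, every $w_{v}$ lies in the open interval of length $T/(3L_{v})$ centered at $\widehat{w}_{v}$. This interval contains at most one threshold, so $\varphi_{v}-a_{v}\in\{0,1\}$. By Lemma \ref{residual}, the output is then correct unless step 3 gives up. By Markov's inequality, step 3 gives up with probability at most $1/6$.\qed
\end{proof}

\section{Forcing Number}

We need an unambiguous DNF whose terms are cheap to evaluate but hard for a small set of variables to control. Arrange $39\cdot58=2262$ variables in a grid, with rows indexed by $\mathbb{Z}_{39}$ and columns by $\{1,\ldots,58\}$. For each cell $(i,j)$ there is a term $\tau_{i,j}$ with
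\begin{itemize}
\item $20$ positive literals, on the cells $(i,j),(i+1,j),\ldots,(i+19,j)$, and
\item $58$ negative literals, on the cell $(i-1,j)$ and the cells $(i,j')$ with $j'\neq j$.
\end{itemize}
Note that every term has a negative literal in every column.

\begin{lemma}
This DNF is unambiguous.
\end{lemma}
\begin{proof}
Take distinct terms $\tau_{i,j}$ and $\tau_{i',j'}$. After swapping them if necessary, $i'=i+t$ with $0\leq t\leq19$. If $j\neq j'$, then $(i',j)$ is positive in the first term and negative in the second. If $j=j'$, then $t\geq1$, and $(i'-1,j)$ is positive in the first term and negative in the second.\qed
\end{proof}

Let $F_{k}$ be the complete tree of height $k$ with this DNF at every non-leaf vertex. It has $2262^{k}$ leaves, each of range $2^{k}$. The next two lemmas show that residual cost grows by a factor of at most $51$ per unit of height, while resistance to forcing grows by a factor of $58$.

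\begin{lemma}
\label{gridcost}$F_{k}$ has residual cost at most $2\cdot51^{k}$.
\end{lemma}
\begin{proof}
Evaluate the literals of each gate recursively, in uniformly random order, and stop at the first false one. We claim that a vertex of height $h$ costs at most $51^{h}$ leaves in expectation if its bit is $0$, and at most $2\cdot51^{h}$ if its bit is $1$. This is clear for $h=0$. For $h\geq1$, put $u=51^{h-1}$.

A true positive literal costs at most $2u$ and a true negative literal costs at most $u$. So the true literals of a gate together cost at most $40u+58u=98u$. This proves the claim when the gate is true. If the gate is a false conjunction, then each true literal is reached with probability at most $1/2$, and exactly one false literal is evaluated. The expected cost is then at most $49u+2u=51u$. A constant gate costs nothing.\qed
\end{proof}

Fix a set $S$ of leaves. Say that a vertex $v$ can be \emph{raised} if the leaves below $v$ that are outside $S$ can each be made low or high so that $v$ is high for all levels of the leaves in $S$. Define \emph{lowered} in the same way, with $v$ low. Different children have disjoint sets of leaves, so they can be raised and lowered independently.

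\begin{lemma}
\label{gridforce}Let $v$ be a vertex of $F_{k}$ of height $h$, with $s$ leaves of $S$ in its subtree. If $s<\frac{39}{58}\cdot58^{h}$, then $v$ can be raised. If $s<58^{h}$, then $v$ can be lowered.
\end{lemma}
\begin{proof}
For $h=0$, either hypothesis says that $v\notin S$. For $h\geq1$, put $\beta=58^{h-1}$ and $\alpha=\frac{39}{58}\beta$. Call a child \emph{free} if its subtree has fewer than $\alpha$ leaves of $S$, and \emph{heavy} if it has at least $\beta$. By induction, a free child can be raised, and a child that is not heavy can be lowered. Free children are not heavy.

Suppose that $s<39\beta=58\alpha$. Then some row $i$ has no heavy child, and some column $j$ has only free children. All the literals of $\tau_{i,j}$ lie in row $i$ or column $j$, and the positive ones lie in column $j$. So we can make all of them true, which raises $v$.

Now suppose that $s<58\beta$. If some column has only free children, raise all of them. Every term then has a false negative literal, so $v$ is lowered. Otherwise every column accounts for at least $\alpha$ leaves of $S$. In that case no column has $20$ heavy children, since this would give
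\[
s\geq20\beta+57\alpha=59\beta-\alpha>58\beta.
\]
The $20$ positive literals of a term lie in one column, so one of them is on a child that is not heavy. Lowering all the children that are not heavy therefore lowers $v$.\qed
\end{proof}

\begin{theorem}
\label{forcingthm}There are total Boolean functions $f_{k}$ with $\kappa(f_{k})\rightarrow\infty$ and $\kappa(f_{k})=\Omega(R(f_{k})^{1.014})$.
\end{theorem}
\begin{proof}
Let $T=\lceil(9048/51)^{k}\rceil$ and $f_{k}=F_{k}[T]$. The squared ranges of the leaves sum to $2262^{k}4^{k}=9048^{k}$. By Lemmas \ref{upper} and \ref{gridcost},
\[
R(f_{k})=O(k\,9048^{k}).
\]

Let $M$ be a set of at most $13\cdot58^{k-1}T$ variables, and let $S$ be the set of leaves with more than $T/3$ variables in $M$. Then $|S|<39\cdot58^{k-1}$. By Lemma \ref{gridforce}, the root can be raised and can be lowered. A leaf outside $S$ can be made low or high using only its variables outside $M$. So the variables outside $M$ can fix $f_{k}$ to either value, and $M$ forces neither. Hence
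\[
\kappa(f_{k})>13\cdot58^{k-1}T=\Omega\big((9048\cdot58/51)^{k}\big).
\]
Finally, $\ln(58/51)/\ln9048=0.0141\ldots$ exceeds $0.014$, which absorbs the factor $k$.\qed
\end{proof}

By Lemma \ref{polylemma}, the same bound holds for all the quantities listed after that lemma. For two of them, simpler formulas give larger exponents.

\section{Minimum Certificate Complexity}

Let $G_{k}$ be the complete ternary tree of height $k$ in which every non-leaf vertex is labeled with the not-all-equal function, written as the unambiguous DNF
\[
(c_{1}\wedge\neg c_{2})\vee(c_{2}\wedge\neg c_{3})\vee(c_{3}\wedge\neg c_{1}).
\]
It has $3^{k}$ leaves, each of range $2^{k}$.

\begin{lemma}
\label{naecost}$G_{k}$ has residual cost $O(3^{k/2})$.
\end{lemma}
\begin{proof}
Let $\rho=(1+\sqrt{3})/2$ and $p=2-\sqrt{3}$. We claim that a vertex of height $h$ costs at most $3^{h/2}$ if its bit is $0$, and at most $\rho\,3^{h/2}$ if its bit is $1$. This is clear for $h=0$. For $h\geq1$, put $u=3^{(h-1)/2}$. A gate with at most one literal costs at most $\rho u<\sqrt{3}u$.

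At a gate $y_{c}\wedge\neg y_{d}$, evaluate $c$ first with probability $p$ and $d$ first otherwise, and stop at a false literal. The expected cost is at most
\[
\begin{array}{r@{\;}l@{\qquad}l}
(\rho+1)u&=\rho\sqrt{3}u & \text{if }(y_{c},y_{d})=(1,0),\\
(2-p)u&=\sqrt{3}u & \text{if }(y_{c},y_{d})=(0,0),\\
(1+p)\rho u&=\sqrt{3}u & \text{if }(y_{c},y_{d})=(1,1),\\
\rho u&<\sqrt{3}u & \text{if }(y_{c},y_{d})=(0,1).
\end{array}
\]
The gate is true only in the first case, so the claim follows.\qed
\end{proof}

\begin{lemma}
\label{naecert}Let $v$ be a vertex of $G_{k}$ of height $h$, and prescribe the levels of fewer than $2^{h}$ leaves in its subtree. Then its other leaves can each be made low or high so that $v$ is high, and also so that $v$ is low.
\end{lemma}
\begin{proof}
The case $h=0$ is clear. For $h\geq1$, at most one child has $2^{h-1}$ or more prescribed leaves. By cyclic symmetry, we may assume that the induction hypothesis applies to $c_{2}$ and $c_{3}$. Complete the leaves of $c_{1}$ arbitrarily.

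Making $c_{2}$ high and $c_{3}$ low makes $v$ high. To make $v$ low, there are two cases. If $\varphi_{c_{1}}\leq L_{v}$, make $c_{2}$ and $c_{3}$ low, so that every positive literal has value at most $0$. If $\varphi_{c_{1}}>L_{v}$, make them both high, so that every negative literal has value at most $0$.\qed
\end{proof}

\begin{theorem}
\label{cminthm}There are total Boolean functions $g_{k}$ with $\Cmin(g_{k})\rightarrow\infty$ and $\Cmin(g_{k})=\Omega(R(g_{k})^{1.057})$.
\end{theorem}
\begin{proof}
Let $T=\lceil(12/\sqrt{3})^{k}\rceil$ and $g_{k}=G_{k}[T]$. By Lemmas \ref{upper} and \ref{naecost}, $R(g_{k})=O(k\,12^{k})$.

Consider a partial assignment to at most $2^{k}T/3$ variables. Fewer than $2^{k}$ blocks have more than $T/3$ assigned variables; complete these blocks arbitrarily. Every other leaf can still be made low or high. By Lemma \ref{naecert}, the assignment is not a certificate. So $\Cmin(g_{k})>2^{k}T/3$. The theorem follows because $\ln(2/\sqrt{3})/\ln12=0.0578\ldots$ exceeds $0.057$.\qed
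\end{proof}

\section{Rational Degree}

Here we write a plain $\operatorname{OR}$ as a level formula whose residuals are no harder than a NAND tree. Let $A_{0}$ and $B_{0}$ be single leaves. For $k\geq1$, the roots of $A_{k}$ and $B_{k}$ each have two children $c$ and $d$.
\begin{itemize}
\item In $A_{k}$, the child $c$ is a copy of $A_{k-1}$, the child $d$ is a copy of $B_{k-1}$, and the DNF is $c\vee(\neg c\wedge\neg d)$.
\item In $B_{k}$, both children are copies of $A_{k-1}$, and the DNF is $\neg c\wedge\neg d$.
\end{itemize}
The first DNF is equivalent to $c\vee\neg d$. By induction, on low and high leaves $A_{k}$ computes a disjunction and $B_{k}$ computes a conjunction, each with one literal for every one of the $2^{k}$ leaves.

\begin{lemma}
\label{orcost}Let $z=(1+\sqrt{33})/4$. Then $A_{k}$ has residual cost $O(z^{k})$, and the squared ranges of its leaves sum to $O((2+\sqrt{6})^{k})$.
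\end{lemma}
\begin{proof}
The first statement is the calculation of \cite{sw}. Let $\rho=2/z$, so that $\rho>1$ and $\rho+1/2=z$. Evaluating in uniformly random order, a vertex of height $h$ costs at most $z^{h}$ if its bit is $0$, and at most $\rho z^{h}$ if its bit is $1$. To see this inductively, put $u=z^{h-1}$. A gate with at most one literal costs at most $\rho u<zu$. The only other gate is $\neg y_{c}\wedge\neg y_{d}$. It costs at most $2u=\rho zu$ when true, and at most $\rho u+u/2=zu$ when false.

Let $\sigma_{k}$ and $\sigma_{k}'$ be the sums of the squared leaf ranges in $A_{k}$ and $B_{k}$. Only the child $c$ in the first DNF occurs with both signs. So $\sigma_{k}=4\sigma_{k-1}+\sigma_{k-1}'$ and $\sigma_{k}'=2\sigma_{k-1}$. The larger root of $x^{2}=4x+2$ is $2+\sqrt{6}$.\qed
\end{proof}

\begin{lemma}
\label{ordeg}$\ndeg(1-A_{k}[T])>2^{k}T/3$.
\end{lemma}
\begin{proof}
Complement the variables of each block whose literal in the disjunction is negative. This preserves degrees. The resulting function $f$ satisfies $f(0,\ldots,0)=0$. It equals $1$ whenever every block is either all zero or of weight at least $2T/3$, and not all blocks are zero.

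Let $d=\lfloor T/3\rfloor$, and let $H\subseteq\{0,1\}^{T}$ be the Hamming ball of radius $d$ around $1^{T}$. Expand a polynomial $Q$ of degree at most $d$ on one block in the variables $1-x_{i}$. By M\"{o}bius inversion, its coefficients are linear functions of its values on $H$. So there are constants $\gamma_{Y}$ such that the linear functional
\[
\Delta(Q)=Q(0^{T})-\sum_{Y\in H}\gamma_{Y}Q(Y)
\]
vanishes on all polynomials of degree at most $d$.

Let $P$ be nonzero exactly on $f^{-1}(0)$, and apply $\Delta$ to $P$ in each of the $2^{k}$ blocks. The result is $P(0,\ldots,0)$ plus a linear combination of values of $P$ on $f^{-1}(1)$, so it is nonzero. But this operation annihilates every monomial that has degree at most $d$ in some block. Hence $\deg P\geq2^{k}(d+1)>2^{k}T/3$.\qed
\end{proof}

\begin{theorem}
\label{rdegthm}There are total Boolean functions $h_{k}$ with $\rdeg(h_{k})\rightarrow\infty$ and $\rdeg(h_{k})=\Omega(R(h_{k})^{1.114})$.
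\end{theorem}
\begin{proof}
Let $T=\lceil((2+\sqrt{6})/z)^{k}\rceil$ and $h_{k}=A_{k}[T]$. By Lemmas \ref{upper} and \ref{orcost}, $R(h_{k})=O(k(2+\sqrt{6})^{k})$. By Lemma \ref{ordeg}, $\rdeg(h_{k})>2^{k}T/3$. Finally, $\ln(2/z)/\ln(2+\sqrt{6})=0.1143\ldots$ exceeds $0.114$.\qed
\end{proof}

Taking the $\operatorname{XOR}$ of $h_{k}$ with one new variable gives the same bound for the nondeterministic degrees of both the function and its negation.

\section{\label{bssec}Block Sensitivity}

We now show that $\kappa(f)\leq C(f)\leq\bs(f)^{2}$ is tight up to a constant factor, even with $\fbs$ in place of $\bs$. The construction does not use level formulas.

Let $t$ be a large multiple of $200$, and put $n=t^{2}/10^{4}$ and $r=t/200$. A \emph{pattern} is an assignment to $t$ of the $n$ variables. We will choose a family of patterns, each labeled $0$ or $1$, together with a tournament on the family. A \emph{champion} of an input $X$ is a pattern of the family that $X$ satisfies and that beats every other pattern of the family that $X$ satisfies. There is at most one champion. Let $f(X)=1$ if $X$ has a champion labeled $1$, and $f(X)=0$ otherwise.

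For an input $X$ and a set $M$ of variables, let $\mathcal{N}(X,M)$ be the set of patterns of the family that disagree with $X$ on at most $t/8$ variables outside $M$.

\begin{lemma}
\label{patterns}For large $t$, the family and the tournament can be chosen so that the following hold for every input $X$, every $M$ with $|M|\leq n/100$, and every $b\in\{0,1\}$.
\begin{enumerate}
\item[(i)] $|\mathcal{N}(X,M)|<r$.
\item[(ii)] Any two patterns have at most $t/8$ variables in common.
\item[(iii)] Some pattern labeled $b$ has no variable in $M$ and beats every pattern in $\mathcal{N}(0^{n},M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $m=\lfloor e^{t/40}\rfloor$ patterns of each label, independently and uniformly.

For (i), fix $X$ and $M$. A pattern has at least $t/2$ variables in $M$ with probability at most $2^{t}100^{-t/2}=5^{-t}$. Otherwise it has at least $t/2$ variables outside $M$, each of which disagrees with $X$ independently with probability $1/2$. By Hoeffding's inequality, at most $t/8$ of them disagree with probability at most $e^{-t/16}$. So for large $t$,
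\[
\Pr\big[|\mathcal{N}(X,M)|\geq r\big]\leq\big(2m\cdot2e^{-t/16}\big)^{r}\leq e^{-rt/32}=e^{-t^{2}/6400}.
\]
There are at most $4^{n}<e^{t^{2}/7000}$ pairs $(X,M)$, so (i) holds with probability $1-o(1)$.

For (ii), two patterns share at least $t/8$ variables with probability at most $2^{t}(t/n)^{t/8}=e^{-\omega(t)}$. There are only $e^{O(t)}$ pairs of patterns.

For (iii), a pattern avoids $M$ with probability at least $(1-|M|/(n-t))^{t}$, which is at least $e^{-t/90}$ for large $t$. So the expected number of patterns labeled $b$ that avoid $M$ is at least $e^{t/72}/2$. By the Chernoff bound, there are at least $e^{t/80}$ of them except with probability $\exp(-e^{\Omega(t)})$. Since there are at most $2^{n+1}$ pairs $(M,b)$, we can fix a family that satisfies (i) and (ii) and has this many avoiding patterns for every pair.

Now choose the tournament uniformly. For a given $(M,b)$, at least $e^{t/80}-r$ of the avoiding patterns lie outside $\mathcal{N}(0^{n},M)$. Each of them beats all of $\mathcal{N}(0^{n},M)$ with probability at least $2^{-r}\geq e^{-t/200}$, and these events are independent. They all fail with probability $\exp(-e^{\Omega(t)})$. A union bound over $(M,b)$ gives (iii).\qed
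\end{proof}

\begin{theorem}
\label{bsthm}For infinitely many $n$ there is a total Boolean function $f$ on $n$ variables with $\kappa(f)>n/100$ and $\fbs(f)=O(\sqrt{n})$.
\end{theorem}
\begin{proof}
Take the function $f$ given by Lemma \ref{patterns}. Let $|M|\leq n/100$ and $b\in\{0,1\}$, and let $W$ be the pattern from (iii). Set the variables of $W$ according to $W$, and set all other variables outside $M$ to $0$. Suppose that a completion satisfies another pattern $W'$. The ones of $W'$ outside $M$ are all on variables of $W$. By (ii), $W'\in\mathcal{N}(0^{n},M)$, so $W$ beats $W'$. Thus $W$ is the champion of every completion, and $f$ is fixed to $b$. This proves $\kappa(f)>n/100$.

To bound $\fbs(f)$, fix an input $X$, and let $\Sigma$ be the set of patterns that it satisfies. Give every variable weight $8/t$. For each pattern in $\mathcal{N}(X,\emptyset)\setminus\Sigma$, add weight $1$ to one variable on which it disagrees with $X$. If flipping a block satisfies a pattern outside $\Sigma$, then the block contains all the disagreements of that pattern, so it has weight at least $1$. It remains to cover the sensitive blocks $B$ whose flip only removes patterns from $\Sigma$. There are none if $\Sigma$ is empty.

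If $X$ has a champion, then $B$ must meet its variables, since otherwise it would remain the champion. We add weight $1$ to each of these $t$ variables.

Suppose that $X$ has no champion. Then $f(X)=0$, so flipping $B$ makes some $W\in\Sigma$ the champion. Hence $B$ meets every pattern of $\Sigma$ that beats $W$. The tournament on $\Sigma$ defines a symmetric zero-sum game, whose value is $0$. So there is a distribution $\mu$ on $\Sigma$ under which, for every $W\in\Sigma$, the patterns that beat $W$ have at least as much mass as those that $W$ beats. Their mass is therefore at least $(1-\mu(W))/2$. For each $W'\in\Sigma$, add weight $4\mu(W')$ to each variable of $W'$. This gives $B$ weight at least $1$ whenever $\mu(W)\leq1/2$. At most one pattern has mass above $1/2$. If there is one, choose a pattern of $\Sigma$ that beats it, and add weight $1$ to each variable of the chosen pattern.

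Every sensitive block now has weight at least $1$. By (i), the total weight is at most $8n/t+r+5t\leq6t=600\sqrt{n}$.\qed
\end{proof}

Thus Nisan's bound $C(f)\leq\bs(f)^{2}$ can be tight, up to a constant factor, at every input at once. The same functions show that Huang's quadratic bound on degree in terms of sensitivity is tight for algebraic immunity, over every field.

\begin{thebibliography}{99}

\bibitem{aaronson}S. Aaronson, \textit{Algorithms for Boolean function query properties}, arXiv:cs/0107010, 2001.

\bibitem{abkrt}S. Aaronson, S. Ben-David, R. Kothari, S. Rao, and A. Tal, \textit{Degree vs. approximate degree and quantum implications of Huang's sensitivity theorem}, in Proc. ACM STOC, 2021.

\bibitem{abblss}A. Ambainis, K. Balodis, A. Belovs, T. Lee, M. Santha, and J. Smotrovs, \textit{Separations in query complexity based on pointer functions}, J. ACM, 64:5(2017), article 32.

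\bibitem{aik}A. Ambainis, J. Iraids, and M. Kokainis, \textit{Near-optimal separations of certificate complexity from randomized and quantum query complexity}, arXiv:2609.11664, 2026.

\bibitem{as}A. Ambainis and X. Sun, \textit{New separation between $s(f)$ and $bs(f)$}, arXiv:1108.3494, 2011.

\bibitem{bbcmw}R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf, \textit{Quantum lower bounds by polynomials}, J. ACM, 48:4(2001), pp. 778--797.

\bibitem{bk}S. Ben-David and R. Kothari, \textit{Randomized query complexity can beat certificate complexity}, arXiv:2609.15063, 2026.

\bibitem{bl}M. Ben-Or and N. Linial, \textit{Collective coin flipping, robust voting schemes and minima of Banzhaf values}, in Proc. IEEE FOCS, 1985.

\bibitem{gss}J. Gilmer, M. Saks, and S. Srinivasan, \textit{Composition limits and separating examples for some Boolean function complexity measures}, Combinatorica, 36:3(2016), pp. 265--311.

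\bibitem{huang}H. Huang, \textit{Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math., 190:3(2019), pp. 949--955.

\bibitem{kothari}R. Kothari, \textit{Deterministic vs. randomized query complexity}, arXiv:2612.04325, 2026.

\bibitem{kkwy}R. Kothari, M. Kovacs-Deak, D. Wang, and R. Z. Yang, \textit{Rational degree is polynomially related to degree}, arXiv:2601.08727, 2026.

\bibitem{mw}U. Mahadev and R. de Wolf, \textit{Rational approximations and quantum algorithms with postselection}, Quantum Inf. Comput., 15(2015), pp. 295--307.

\bibitem{mpc}W. Meier, E. Pasalic, and C. Carlet, \textit{Algebraic attacks and decomposition of Boolean functions}, in Proc. EUROCRYPT, 2004.

\bibitem{midrijanis}G. Midrij\={a}nis, \textit{Exact quantum query complexity for total Boolean functions}, arXiv:quant-ph/0403168, 2004.

\bibitem{nisan}N. Nisan, \textit{CREW PRAMs and decision trees}, SIAM J. Comput., 20:6(1991), pp. 999--1007.

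\bibitem{oai1}OpenAI, \textit{A superquadratic separation between sensitivity and block sensitivity}, preprint, github.com/openai/math, 2026.

\bibitem{oai2}OpenAI, \textit{A nearly quartic separation between randomized and quantum query complexity}, preprint, github.com/openai/math, 2026.

\bibitem{rubinstein}D. Rubinstein, \textit{Sensitivity vs. block sensitivity of Boolean functions}, Combinatorica, 15:2(1995), pp. 297--299.

\bibitem{sw}M. Saks and A. Wigderson, \textit{Probabilistic Boolean decision trees and the complexity of evaluating game trees}, in Proc. IEEE FOCS, 1986, pp. 29--38.

\bibitem{snir}M. Snir, \textit{Lower bounds on probabilistic linear decision trees}, Theoret. Comput. Sci., 38(1985), pp. 69--82.

\bibitem{tal}A. Tal, \textit{Properties and applications of Boolean function composition}, in Proc. ITCS, 2013.

\bibitem{dewolf}R. de Wolf, \textit{Nondeterministic quantum query and communication complexities}, SIAM J. Comput., 32:3(2003), pp. 681--699.

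\end{thebibliography}
\end{document}
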